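\documentclass[11pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Attainment of the conformal walk dimension \\on Sierpi\'nski gaskets and p.c.f.\ fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that among the Sierpi\'nski gaskets of all dimensions $d\geq2$ and levels $k\geq2$, only the classical one attains its conformal walk dimension, that is, admits a time change with Gaussian heat kernel estimates. For $k\geq3$ the energy measures live on a set which is null for every doubling measure. We show that this is the only obstruction for p.c.f.\ fractals with three boundary points, and we give a finite criterion for planar gaskets. With four boundary points the attainment problem is undecidable.
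\end{abstract}

\maketitle

\section{Introduction}\noindent
Heat spreads more slowly on a fractal than on a manifold. On the Sierpi\'nski gasket, for example, the heat kernel satisfies sub-Gaussian estimates \cite{BP}. Kigami \cite{Kig08} discovered that this anomaly disappears when the gasket is given harmonic coordinates and the Hausdorff measure is replaced by the Kusuoka measure: the estimates become Gaussian. This is the basis of measurable Riemannian geometry on the gasket, and it is natural to ask for such a theory on other fractals. The difficulties are discussed in \cite{Kaj13}. For the two dimensional gaskets of level $k$ the first ingredients are available. Tsougkas \cite{Tso} proved that their harmonic structure is non-degenerate (see also \cite{CQ}), so harmonic coordinates collapse no cell, and by Hino's theorem \cite{Hin10} the energy measures of non-constant harmonic functions are mutually absolutely continuous.

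Kajino and Murugan \cite{KM23} put the question in a general form. They showed that the \emph{conformal walk dimension}, the infimum of the walk dimensions obtainable by a time change and a quasisymmetric change of metric, equals $2$ whenever it is finite. Their Problem 1.3(1) asks when the infimum is attained. They proved that it is not attained on the Vicsek set or on the level $2$ gaskets of dimension $d\geq3$. To our knowledge the gaskets of level $k\geq3$ have remained open in every dimension. Writing $SG_k^d$ for the $d$-dimensional gasket of level $k$ with its canonical harmonic structure, our main result is as follows.

\begin{thm}\label{main}
Let $d,k\geq2$. Then $SG^d_k$ attains its conformal walk dimension if and only if $d=k=2$. If $k\geq3$, there is a Borel set which carries every energy measure and has measure zero for every doubling measure.
\end{thm}

The cases with $k=2$ are the results of \cite{Kig08,KM23} just mentioned. For $k\geq3$ the second assertion is much stronger than the familiar singularity with respect to the Hausdorff measure \cite{Kus,Hin05}. It shows that no choice of density can make the Kusuoka measure doubling.

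Let us now describe the general setting, for which we refer to \cite{Kig01}. Let $K$ be a connected post critically finite (p.c.f.) self-similar set with maps $F_a$, $a\in S$, and boundary $V_0=\{q_1,\dots,q_n\}$. For a word $w=w_1\cdots w_m$ we put $F_w=F_{w_1}\circ\dots\circ F_{w_m}$ and call $K_w=F_wK$ a \emph{cell}. Let $V_m$ be the union of the sets $F_wV_0$ with $|w|=m$. We fix a \emph{regular harmonic structure}. It consists of a connected electric network $D$ on $V_0$ and weights $r_a\in(0,1)$ with the following property: placing on each $F_aV_0$ a copy of $D$, with resistances multiplied by $r_a$, gives a network on $V_1$ whose trace on $V_0$ is $D$. It determines an energy with $\E(f)=\sum_a r_a^{-1}\E(f\circ F_a)$ and an effective resistance metric $R$. Doubling measures are always non-zero, and doubling refers to $R$. On $SG^d_k$ this is the same as doubling for the Euclidean metric.

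Let $\Hh$ be the space of harmonic functions modulo constants, with norm $|h|=\E(h)^{1/2}$. The \emph{harmonic extension matrices} are the maps $A_wh=h\circ F_w$ on $\Hh$, and the structure is \emph{non-degenerate} if they are invertible. The \emph{flux} $c_i(h)$ is the current entering $D$ at $q_i$. The fluxes sum to zero and determine $h\in\Hh$. With $r_w=r_{w_1}\cdots r_{w_m}$, the energy measure of $h$ is the non-atomic measure given by
$$\nu_h(K_w)=r_w^{-1}|A_wh|^2 .$$
The \emph{Kusuoka measure} is the sum of $\nu_h$ over an orthonormal basis of $\Hh$. The energy measure of any function of finite energy is absolutely continuous with respect to it \cite{Hin10}.

We call a finite measure $\mu$ \emph{Gaussian} if it is doubling and there is a metric $\theta$, quasisymmetric to $R$, such that the heat kernel of $\E$ on $L^2(\mu)$ satisfies
$$\frac{C^{-1}}{\mu(B_\theta(x,\sqrt t))}\,e^{-C\theta(x,y)^2/t}\leq p_t(x,y)\leq\frac{C}{\mu(B_\theta(x,\sqrt t))}\,e^{-\theta(x,y)^2/Ct}.$$
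Attainment of the conformal walk dimension is equivalent to the existence of a Gaussian measure \cite{KM23}, and in that case we say briefly that $K$ \emph{attains}. Theorem \ref{main} relies on the following dichotomy.

\begin{thm}\label{dich}
Exactly one of the following holds.
\begin{itemize}
\item[(a)] Some non-constant harmonic function has a doubling energy measure.
\item[(b)] There is a Borel set which carries every energy measure and has measure zero for every doubling measure.
\end{itemize}
In case {\rm(b)}, $K$ does not attain. If $|V_0|=3$, then in case {\rm(a)} $K$ attains, and every doubling measure $\nu_h$ with $h\in\Hh$ is Gaussian.
\end{thm}

This should be compared with Hino's dichotomy for self-similar measures \cite{Hin05}, and with the theorem of \cite{KM23} that a Gaussian measure, if one exists, can be chosen of the form $\nu_h$. The idea of rescaling and using compactness in $\Hh$ comes from those papers.

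For planar fractals we can decide between the two cases. Suppose that $V_0=\{q_1,q_2,q_3\}$, that $q_i=F_i(q_i)$ lies in no other $K_a$, and that $D$ has three positive conductances. Let $\Gamma$ be the graph in which each $a\in S$ is joined to the three points of $F_aV_0$. The \emph{order} of $x\in V_1\setminus V_0$ is the number of cells $K_a$ containing it. Suppose that $\Gamma$ is drawn without crossings in a closed disc, meeting the circle exactly in $V_0$. The three faces next to the circle are then bounded by walks in $\Gamma$ joining two boundary points, which we call the \emph{sides}. We say that $K$ is a \emph{planar gasket} if, in addition, the harmonic structure is non-degenerate and the points of $V_1\setminus V_0$ on the sides have order two. No symmetry is assumed. By \cite{Tso}, every $SG_k^2$ is a planar gasket. We will see that $A_i$ has eigenvalues $r_i$ and $\lambda_i$ with $0<|\lambda_i|<r_i$, and we put $\alpha_i=\log|\lambda_i|/\log r_i>1$.

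\begin{thm}\label{planar}
A planar gasket attains if and only if every point of $V_1\setminus V_0$ has order two and $\alpha_i=\alpha_j$ whenever $F_a(q_i)=F_b(q_j)$ with $a\neq b$. In that case the Kusuoka measure and all $\nu_h$ with $h\in\Hh\setminus\{0\}$ are Gaussian.
\end{thm}

This extends the theorems of Kigami \cite{Kig08} and Kajino \cite{Kaj12} to new fractals. For the related problem of attaining the conformal dimension, a combinatorial criterion was recently found for symmetric Laakso-type spaces \cite{AER}. Our last result shows that no criterion which can be checked by an algorithm covers all p.c.f.\ fractals.

\begin{thm}\label{undec}
There is no algorithm which, given the maps $F_a:V_0\to V_1$ of a p.c.f.\ self-similar set with $|V_0|=4$ and a regular harmonic structure with rational conductances and weights, decides whether it attains its conformal walk dimension.
\end{thm}

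\section{Doubling energy measures}\label{sec:doub}
We use two results of Kajino and Murugan. The first follows from \cite[Theorem 2.13]{KM20}. The second is in \cite[Section 6.2]{KM23} and rests on Kigami's heat kernel estimates for resistance forms \cite{Kig12}.

\begin{thm}\label{KM}
{\rm(i)} Every energy measure is absolutely continuous with respect to any Gaussian measure.

{\rm(ii)} Let $\mu$ be doubling, and let $\theta$ be a metric quasisymmetric to $R$ such that $r_w\mu(K_w)\asymp(\diam_\theta K_w)^2$ for all words $w$. Then $\mu$ is Gaussian.
\end{thm}

For $s>0$ let $\Lambda_s$ be the set of words $w$ with $r_w\leq s$ such that no proper prefix of $w$ has this property. Let $K_s(x)$ be the union of the cells of $\Lambda_s$ containing $x$, and $U_s(x)$ the union of those meeting $K_s(x)$. It is standard (see \cite{Kig01,Kig09}) that $U_s(x)$ consists of boundedly many cells, that $K_w$ contains a ball of radius comparable to $r_w$, and that for some $c>0$
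\begin{equation}\label{balls}
B_R(x,cs)\subset U_s(x)\subset B_R(x,s/c).
\end{equation}
Put $\rho=\min_a r_a$. We call two words $u,v$ \emph{neighbors} if $K_u\cap K_v\neq\emptyset$ and $\rho\leq r_u/r_v\leq\rho^{-1}$. For instance $w$ and $wa$ are neighbors, and so are any two intersecting cells of $\Lambda_s$. The facts above give a form of Kigami's criterion \cite{Kig09}: a non-zero measure $\mu$ is doubling if and only if $\mu(K_u)\leq C\mu(K_v)$ for some $C$ and all neighbors $u,v$.

Accordingly, let $\Omega_C$ be the set of $h\in\Hh\setminus\{0\}$ such that
$$|A_uh|\leq C|A_vh|\quad\text{for all neighbors }u,v.$$
Then $\nu_h$ is doubling if and only if $h\in\Omega_C$ for some $C$. We regard $\Omega_C$ as a closed subset of the projective space of $\Hh$. A subset $\Omega$ of this space is \emph{invariant} if $A_ah\neq0$ and $A_ah\in\Omega$ for all $h\in\Omega$ and $a\in S$. The set $\Omega_C$ is invariant, because $a$ is a neighbor of the empty word and $au,av$ are neighbors whenever $u,v$ are.

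\begin{prop}\label{suff}
Let $\Omega\subset\Omega_C$ be closed and invariant. Suppose that no $g\in\Omega$ is constant on a continuum containing two points of $V_0$. Then $\nu_h$ is Gaussian for every $h\in\Omega$.
\end{prop}

\begin{proof}
The continua containing two points of $V_0$ form a compact set in the Hausdorff metric. Hence there is $c_0>0$ such that $\osc_\gamma g\geq c_0|g|$ for every such continuum $\gamma$ and every $g\in\Omega$. Fix $h\in\Omega$ and define the pseudometric
$$\theta(x,y)=\inf\{\osc_\gamma h:\ \gamma\text{ is a path in $K$ from }x\text{ to }y\}.$$
Cells are path connected and $\theta(x,y)\geq|h(x)-h(y)|$, so
$$\diam_\theta K_w=\osc_{K_w}h\asymp|A_wh|=(r_w\nu_h(K_w))^{1/2}.$$
By Theorem \ref{KM}(ii) it remains to show that $\theta$ is a metric quasisymmetric to $R$.

Put $\varphi(x,s)=|A_uh|$, where $u\in\Lambda_s$ is any word with $x\in K_u$. Since $h\in\Omega_C$, we have $|A_vh|\asymp\varphi(x,s)$ for all the cells $K_v$ making up $U_s(x)$. Also $C^{-1}|g|\leq|A_ag|\leq r_a^{1/2}|g|$ for $g\in\Omega$. So there is $\beta>0$ such that, for $0<t\leq1$ and $s$ in any bounded range,
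\begin{equation}\label{phi}
t^\beta\varphi(x,s)\lesssim\varphi(x,ts)\lesssim t^{1/2}\varphi(x,s).
\end{equation}
We claim that $\theta(x,y)\asymp\varphi(x,R(x,y))$ for $x\neq y$. Together with \eqref{phi}, this gives the quasisymmetry.

For $s=2R(x,y)/c$ we have $y\in U_s(x)$. Then $x$ and $y$ can be joined within two cells of $U_s(x)$, and the upper bound follows. For $s=cR(x,y)$ we have $y\notin U_s(x)$. A path from $x$ to $y$ leaves $K_s(x)$ for the last time at a vertex of a cell of $\Lambda_s$. It then stays in a single cell $K_v\subset U_s(x)$ until it reaches a different vertex, which it must do since $y\notin U_s(x)$. Thus it contains a subpath in $K_v$ joining two points of $F_vV_0$. As $A_vh\in\Omega$, the oscillation of $h$ on this subpath is at least $c_0|A_vh|\asymp\varphi(x,s)$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Clearly (a) and (b) exclude each other, and by Theorem \ref{KM}(i) there is no Gaussian measure in case (b).

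Assume that (a) fails, and fix an integer $M$. For each $g\in\Hh\setminus\{0\}$ there are neighbors $u,v$ with $M\nu_g(K_v)<\nu_g(K_u)$, and this is an open condition on $g$. By compactness of the unit sphere there are $m\geq1$ and $\delta>0$ such that every $g\in\Hh$ has a pair of neighbors $u(g),v(g)$ of length at most $m$ with
\begin{equation}\label{pair}
\nu_g(K_{u(g)})\geq\delta\,\nu_g(K),\qquad M\nu_g(K_{v(g)})\leq\nu_g(K_{u(g)}).
\end{equation}
Fix $h\neq0$. A point $x$ outside the countable set $\bigcup_lV_l$ has a unique address. Let $w_j$ be its prefix of length $jm$, and put $u_j=u(A_{w_j}h)$ and $v_j=v(A_{w_j}h)$. Define
$$X_N(x)=\#\{j<N:x\in K_{w_ju_j}\},\qquad Y_N(x)=\#\{j<N:x\in K_{w_jv_j}\}.$$
For any non-atomic finite measure $\mu$, the strong law for bounded martingale differences gives
$$\frac1N\Big(X_N-\sum_{j<N}\frac{\mu(K_{w_ju_j})}{\mu(K_{w_j})}\Big)\to0\qquad\mu\text{-a.e.},$$
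and likewise for $Y_N$. Taking $\mu=\nu_h$ and using \eqref{pair}, we see that $\nu_h$ is carried by the Borel set
$$E_{h,M}=\Big\{x:\ \liminf_N\frac{X_N}{N}\geq\delta,\quad\limsup_N\frac{MY_N-X_N}{N}\leq0\Big\}.$$
A doubling measure $\mu$ on the connected set $K$ has no atoms, and it satisfies $\mu(K_{w_ju_j})\leq C\mu(K_{w_jv_j})$ for some $C$ independent of $M$. Hence $\liminf_N(CY_N-X_N)/N\geq0$ holds $\mu$-a.e., and $\mu(E_{h,M})=0$ as soon as $M>C$. The union of the sets $\bigcap_ME_{h,M}$ over an orthonormal basis of $\Hh$ carries the Kusuoka measure, and this proves (b).

Finally let $|V_0|=3$. We check that Proposition \ref{suff} applies to $\Omega=\Omega_C$. Suppose that $g\in\Omega_C$ is constant on a continuum $\gamma$ containing two points of $V_0$. There is only one other boundary point, so this constant is an extreme value of $g$, say its minimum. Choose $p\in\gamma\setminus V_0$ and a cell $K_w\ni p$ disjoint from $V_0$. By the maximum principle in $K_w$, the minimum is taken at a point of $F_wV_0$. The mean value property in the network of level $|w|$ holds at all points of $F_wV_0$, and $D$ is connected, so $g$ is constant on $F_wV_0$. Then $A_wg=0$, contradicting the invariance of $\Omega_C$.
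\end{proof}

\section{Planar gaskets}
Throughout this section $K$ is a planar gasket. The main step is to show that the rescalings of any one non-constant harmonic function approximate all the others. After that, a single bad function is enough to rule out attainment.

By the $\Delta$--$Y$ transformation we may regard $\Gamma$ as an electric network with positive resistances, equivalent to the network on $V_1$. We call its vertices $a\in S$ \emph{centers}. If $x=F_a(q_i)$, the current entering the cell $K_a$ at $x$ is
$$\psi_{a,x}(h)=r_a^{-1}c_i(A_ah).$$
By non-degeneracy this functional is not zero. Since currents are conserved, every point of $V_1\setminus V_0$ has order at least two.

\begin{lem}\label{side}
Let $q_i=x_0,a_1,x_1,\dots,a_L,x_L=q_j$ be a side, and let $J_t(h)$ be the current flowing along it at $x_t$, so that $J_0=c_i$ and $J_L=-c_j$. Then for $0<t<L$
$$J_t=p_tJ_0+s_tJ_L\qquad\text{with }p_t,s_t\in(0,1).$$
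\end{lem}

\begin{proof}
The current $J_t$ is well defined because $x_t$ has order two. We first note that an edge $e$ of $\Gamma$ which does not end in $V_0$ is not a bridge. Otherwise one component of $\Gamma-e$ contains a center and at most one boundary point. A function $h\neq0$ with zero flux at that point would send no current through any edge at this center, contradicting non-degeneracy. Consequently every edge of the side, other than the first and the last, separates an outer face from an inner face.

Let $q_l$ be the third boundary point, and send a unit current from $q_i$ to $q_l$, so that $J_0=1$ and $J_L=0$. Let $h^*$ be the conjugate function on the faces, whose difference across an edge is the current in that edge. We normalize it to be $0$ on the two outer faces adjacent to $q_j$ and $1$ on the third. Then $p_t$ is the value of $h^*$ on an inner face. At each inner face $h^*$ is a weighted average of its values on the adjacent faces, so $0\leq h^*\leq1$. If it were $0$ or $1$ on an inner face, no edge of that face would carry current. Two edges at some center, and hence all three, would then carry no current, which is again impossible. Thus $0<p_t<1$. Exchanging $i$ and $j$ gives $0<s_t<1$.
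\end{proof}

In particular, a unit current from $q_i$ to either of the other boundary points leaves the cell $K_i$ through both of its other vertices in positive amounts. In the basis of $\Hh$ given by these two currents, $A_i/r_i$ is therefore a stochastic matrix with positive entries. So $A_i$ has the eigenvalue $r_i$, with an eigenvector whose flux is positive at $q_i$ and negative at the other two boundary points. It has a second eigenvalue $\lambda_i$ with $0<|\lambda_i|<r_i$ and eigenspace $\ker c_i$. It follows that if $x=F_a(q_i)$ and $u=ai^m$, then uniformly in $h$ and $m$
\begin{equation}\label{corner}
|A_uh|\asymp|\psi_{a,x}(h)|\,r_u+|h|\,r_u^{\alpha_i}.
\end{equation}

\begin{lem}\label{rolle}
For every $h\in\Hh\setminus\{0\}$ we have $\inf_w|A_wh|^2/|\det A_w|=0$.
\end{lem}

\begin{proof}
Choose $i\neq j$ with $c_i(h)c_j(h)\geq0$. On the side from $q_i$ to $q_j$ we have $J_0(h)J_L(h)\leq0$, so $J_{t-1}(h)J_t(h)\leq0$ for some $t$. The side crosses the cell $K_{a_t}$ from $F_{a_t}(q_{i'})$ to $F_{a_t}(q_{j'})$ for some $i'\neq j'$. We repeat the argument with $A_{a_t}h$ and the side from $q_{i'}$ to $q_{j'}$, and so on. After $N$ steps we obtain a word $w$ and two functionals $J,J'$, the currents at the two marked vertices of $K_w$, with $J(h)J'(h)\leq0$.

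Write $J$ and $J'$ as row vectors in the coordinates $z=(c_i,-c_j)$, and let $P$ be the matrix with these rows. Up to finitely many possible changes of coordinates, $A_w=r_wP$. We use the $\ell^1$ norm $\|\cdot\|$. Choose $\varepsilon>0$ such that all the numbers $p_t,s_t$ of Lemma \ref{side}, for all sides, lie in $[\varepsilon,1-\varepsilon]$. Initially $P$ is the identity. Since $L\geq2$, one step replaces $(J,J')$ by a pair of one of the forms
$$(J,\ pJ+sJ'),\qquad(pJ+sJ',\ p'J+s'J'),\qquad(pJ+sJ',\ J'),$$
with coefficients in $[\varepsilon,1-\varepsilon]$. The rows therefore stay non-negative. The bound $\varepsilon\leq\|J\|/\|J'\|\leq\varepsilon^{-1}$ is preserved, because $(1-\varepsilon)(1+\varepsilon^{-1})\leq\varepsilon^{-1}$. The new normalized rows lie on the segment between $J/\|J\|$ and $J'/\|J'\|$, and at least one of them divides it in a ratio between $\varepsilon^2$ and $\varepsilon^{-2}$. So each step multiplies the length of this segment by at most $1-\varepsilon^2/2$, and
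$$|\det P|\leq(1-\varepsilon^2/2)^N\,\|J\|\,\|J'\|.$$
On the other hand, $J(h)$ and $J'(h)$ have opposite signs, so Cramer's rule for $z=z(h)$ gives
$$|\det P|\,\|z\|=\|J'\|\,|J(h)|+\|J\|\,|J'(h)|\geq\min(\|J\|,\|J'\|)\,\|Pz\|.$$
Hence $\|Pz\|^2/|\det P|\leq\varepsilon^{-1}(1-\varepsilon^2/2)^N\|z\|^2$, which tends to zero.
\end{proof}

The next lemma uses a recurrence argument of a kind familiar for semigroups of M\"obius maps; compare \cite{BBC,JS}.

\begin{lem}\label{minimal}
The only non-empty closed invariant subset of the projective line of $\Hh$ is the whole line.
\end{lem}

\begin{proof}
Let $\mathcal G$ consist of the matrices $A_w/|\det A_w|^{1/2}$, including the identity. By Lemma \ref{rolle} and compactness there is $B\geq1$ such that every unit vector $v$ has some $G\in\mathcal G$ with $|Gv|\leq1/4$ and $\|G\|\leq B$. Let $X$ be a matrix with $|\det X|=1$ and $\|X\|\geq2\sqrt B$. Taking for $v$ the direction of the major axis of the image of the unit circle under $X$, we get
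$$\|GX\|\leq\|X\|/4+B/\|X\|\leq\|X\|/2.$$
By iteration, for every $X$ with $|\det X|=1$ there is $G\in\mathcal G$ with $\|GX\|\leq2\sqrt B$.

Given $A\in\mathcal G$, we can thus construct a bounded sequence $X_0=I$, $X_{m+1}=G_mAX_m$, with $G_m\in\mathcal G$. Along a convergent subsequence we have $X_{m_{j+1}}X_{m_j}^{-1}\to I$, and these matrices belong to $\mathcal GA$. So $A^{-1}$ lies in the closure of $\mathcal G$. A non-empty closed invariant set $\Omega$ is therefore also invariant under the inverses of the elements of $\mathcal G$.

The set $\Omega$ is not a single point. Indeed, a common eigenvector of $A_1,A_2,A_3$ has non-zero flux at two boundary points at least. Each of these two fluxes would have the opposite sign to both of the remaining fluxes, which is absurd. So let $y_1,y_2\in\Omega$ be independent vectors. Given a unit vector $v$, choose $G_m\in\mathcal G$ with $G_mv\to0$. Then
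$$|\det(G_m^{-1}y_i,v)|=|\det(y_i,G_mv)|\to0,\qquad|\det(G_m^{-1}y_1,G_m^{-1}y_2)|=|\det(y_1,y_2)|.$$
The longer of the two vectors $G_m^{-1}y_i$ has length bounded below, so its direction tends to that of $v$. Hence $v\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Assume first that the two conditions hold. Let $u,v$ be neighbors. If one is a prefix of the other, their lengths differ by a bounded amount, and $|A_uh|\asymp|A_vh|$ by invertibility. Otherwise $u=wai^m$ and $v=wbj^{m'}$ with $a\neq b$ and $F_a(q_i)=F_b(q_j)=x$. Here $\psi_{a,x}=-\psi_{b,x}$ and $\alpha_i=\alpha_j$, so \eqref{corner} applied to $A_wh$ gives $|A_uh|\asymp|A_vh|$ again. Thus every $\nu_h$ is doubling, and hence Gaussian by Theorem \ref{dich}. For the Kusuoka measure we add the two metrics of Proposition \ref{suff} associated with a basis of $\Hh$. The sum of the two functions $\varphi$ still satisfies \eqref{phi}, so Theorem \ref{KM}(ii) applies.

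Conversely, suppose that $K$ attains. By Theorem \ref{dich} some $\Omega_C$ is non-empty, and by Lemma \ref{minimal} it contains every $h\neq0$. Let $x=F_a(q_i)=F_b(q_j)$ with $a\neq b$, and take $h\neq0$ with $\psi_{a,x}(h)=0$. Comparing \eqref{corner} for neighbors $ai^m$ and $bj^{m'}$ as $m\to\infty$, we find that $\psi_{b,x}(h)=0$ and $\alpha_i=\alpha_j$.

It remains to exclude points $x$ of order at least three, which we do by the usual argument from the proof of Tutte's spring theorem. By the previous paragraph, some $h\neq0$ sends no current through any edge at $x$. Normalize it so that $h(x)=0$. Then $h$ vanishes at three centers $a,b,b'$ adjacent to $x$. By non-degeneracy each of them is adjacent to a vertex where $h>0$ and to one where $h<0$. Add the three arcs of the circle to $\Gamma$. By the maximum principle every component of $\{h>0\}$ or $\{h<0\}$ in $\Gamma$ contains a boundary point, so both sets are connected in the enlarged graph. Contracting them gives two vertices which, together with $x$, are joined to all of $a,b,b'$. This is a $K_{3,3}$ minor in a planar graph, a contradiction.
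\end{proof}

\begin{remark}
Take a $3$-connected cubic planar graph with a rotation of order three about one vertex. Replace every other vertex by a cell, and glue the cells at the midpoints of the edges. The midpoints of the three edges at the chosen vertex form $V_0$. Equal conductances and suitable equal weights give a regular harmonic structure with $\alpha_1=\alpha_2=\alpha_3$. It is non-degenerate by \cite{Tso}, since the first graph approximation with the boundary triangle added is the line graph, which is planar and $3$-connected. All these fractals attain. The tetrahedron gives Kigami's example, while the cube and the dodecahedron give fractals with $7$ and $19$ cells.
\end{remark}

\section{Reflections of $SG_k^d$}
In higher dimensions we use symmetry in place of planarity. Let $n=d+1$, and let $X_k$ be the set of $x\in\mathbb Z_{\geq0}^n$ with coordinate sum $k$. We make it a graph by joining $x$ to $x-e_i+e_j$ whenever $x_i>0$ and $j\neq i$. This is the first graph approximation of $SG^d_k$, with $q_i=ke_i$. The cells are indexed by $a\in X_{k-1}$, with $F_a(q_i)=a+e_i$, and they all have the same weight $r$. We abbreviate the corner index $(k-1)e_i$ to $i$. Let $h_i$ be the harmonic function with $h_i(q_j)=\delta_{ij}$. The functions
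$$f_l=h_1-h_l,\qquad2\leq l\leq n,$$
form a basis of $\Hh$.

\begin{lem}\label{cone}
If $a_1=a_l$, then $A_af_l$ is a positive multiple of $f_l$. If $a_1>a_l$, then all the coefficients of $A_af_l$ in the basis $f_2,\dots,f_n$ are positive.
\end{lem}

\begin{proof}
Write $f=f_l$, and let $\tau$ exchange the coordinates $1$ and $l$, so that $f\circ\tau=-f$. A neighbor of a point $x$ with $x_1>x_l$ either satisfies the same inequality, or is fixed by $\tau$, or equals $\tau x$. The maximum principle on $\{x_1>x_l\}$ therefore gives $f>0$ on this set. If $a_1=a_l$, then $A_af=f(a+e_1)f$ by symmetry, and the first assertion follows.

For $a\in X_{k-1}$ put
$$\xi_j(a)=\frac1n\sum_{i=1}^nf(a+e_i)-f(a+e_j).$$
Then $\sum_j\xi_j=0$ and $A_af=\sum_{j\geq2}\xi_j(a)f_j$ in $\Hh$. We have to show that $\xi_j>0$ on $\mathcal P=\{a:a_1>a_l\}$ for all $j\geq2$. The set $\mathcal P$ is connected, since any of its points can be moved within it to $(k-1)e_1$.

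Let $\Delta g(x)=\sum_{y\sim x}(g(y)-g(x))$, on both $X_k$ and $X_{k-1}$. The neighbors of $a+e_j$ are the points $b+e_j$ with $b\sim a$ and, if $a_j=0$, also the points $a+e_i$ with $i\neq j$. Thus
$$(\Delta f)(a+e_j)=\Delta[f(\cdot+e_j)](a)+n\one_{\{a_j=0\}}\xi_j(a).$$
We subtract this identity from its average over $j$. For $a\in\mathcal P$, the point $a+e_i$ is a boundary point only if $a=(k-1)e_1$ and $i=1$. So for $a\in\mathcal P$ and $j\geq2$ we obtain
\begin{equation}\label{system}
\big(\deg a+n\one_{\{a_j=0\}}\big)\xi_j(a)=\sum_{b\sim a}\xi_j(b)+\sum_{i:\,a_i=0}\xi_i(a)+\sigma(a),
\end{equation}
where $\sigma(a)=-\frac1n(\Delta f)(a+e_1)$ is positive at $(k-1)e_1$ and zero elsewhere on $\mathcal P$. The index $1$ does not occur in the second sum, because $a_1>0$.

Consider a neighbor $b\notin\mathcal P$ of $a$. If $b_1=b_l$, then $\xi_j(b)\geq0$ for all $j\geq2$ by the first assertion. Otherwise $a_1=a_l+1$ and $b=\tau a$, in which case
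$$\xi_l(b)=\sum_{i\geq2}\xi_i(a),\qquad\xi_j(b)=-\xi_j(a)\quad(j\neq1,l).$$
Let $\chi(a)$ be the indicator of $a_1=a_l+1$. Substituting in \eqref{system} gives
\begin{multline}\label{coop}
\big(\deg a+n\one_{\{a_j=0\}}+\chi(a)\one_{\{j\neq l\}}\big)\xi_j(a)\\
\geq\sum_{b\sim a,\ b\in\mathcal P}\xi_j(b)+\sum_{i:\,a_i=0}\xi_i(a)+\chi(a)\one_{\{j=l\}}\sum_{i\geq2}\xi_i(a)+\sigma(a).
\end{multline}
All the coefficients here are non-negative. Let $M=\sum_{j\geq2}\max(-\xi_j,0)$. We take negative parts in \eqref{coop} and sum over the $n-1$ values of $j$. Each index $i$ with $a_i=0$ contributes an extra $n$ times the negative part of $\xi_i(a)$ on the left, and only $n-1$ times it on the right. Hence
$$(\deg a-\chi(a))\,M(a)\leq\sum_{b\sim a,\ b\in\mathcal P}M(b).$$
The number of terms on the right is at most $\deg a-\chi(a)$. It is strictly smaller when $a$ has a neighbor fixed by $\tau$, as happens for $a=e_1+(k-2)e_j$ with $j\neq1,l$. Since $\mathcal P$ is connected, the maximum of $M$ must be zero. Thus $\xi_j\geq0$ on $\mathcal P$. Now \eqref{coop} shows that $\xi_j$ is positive at $(k-1)e_1$, and that positivity passes from any point of $\mathcal P$ to its neighbors in $\mathcal P$.
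\end{proof}

Conservation of current gives $c_1(A_1g)=rc_1(g)$, and $c_1(f_l)$ does not depend on $l$. By the lemma, $A_1/r$ is therefore a stochastic matrix with positive entries in the basis $(f_l)$. By symmetry its fixed vector is $\sum_lf_l$, which equals $nh_1$ in $\Hh$. The same holds at every corner, so
\begin{equation}\label{perron}
r^{-m}A_i^mg\longrightarrow\frac{c_i(g)}{c_i(h_i)}\,h_i\qquad(g\in\Hh).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The case $k=2$ is known \cite{Kig08,KM23}, so let $k\geq3$. By Theorem \ref{dich} it is enough to show that every $\Omega_C$ is empty. If $d=2$, then $SG_k^2$ is a planar gasket in which $(1,1,k-2)$ has order three. It does not attain by Theorem \ref{planar}, and we are in case (b) of Theorem \ref{dich}.

Let $d\geq3$, and suppose that $\Omega_C$ contains a function $g$. Some flux of $g$ is non-zero, say $c_1(g)$. As $\Omega_C$ is closed and invariant, \eqref{perron} gives $h_1\in\Omega_C$. We will deduce that $f_2\in\Omega_C$. Write $k-1=2m+\epsilon$ with $m\geq1$ and $\epsilon\in\{0,1\}$, and consider the cells
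$$a=(m,m,\epsilon,0,0,\dots,0),\qquad a'=(m,m,0,\epsilon,0,\dots,0).$$
The matrix $A_a$ commutes with the exchange of $q_1$ and $q_2$. The odd functions for this reflection are the multiples of $f_2$, and $A_af_2=\kappa f_2$ with $\kappa>0$. So the functional $\ell(g)=g(q_1)-g(q_2)$ satisfies $\ell\circ A_a=\kappa\ell$. The same holds for $a'$, with the same $\kappa$ by symmetry.

The vectors $f_2/2,f_3,\dots,f_n$ all have $\ell=1$. By Lemma \ref{cone}, in this basis $A_a/\kappa$ and $A_{a'}/\kappa$ are the transition matrices of Markov chains on $\{2,\dots,n\}$ for which $2$ is absorbing. In the first chain, a state $l\geq3$ moves to $2$ with positive probability if $a_l<m$. Otherwise it stays at $l$, and then $a'_l=0<m$. So under $A_{a'}A_a/\kappa^2$ every state moves to $2$ with positive probability. It follows that
$$\kappa^{-2N}(A_{a'}A_a)^Nh_1\longrightarrow f_2/2,$$
and hence $f_2\in\Omega_C$.

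Now consider the point $x=(1,1,k-2,0,\dots,0)$. It is the vertex $F_b(q_3)$ of the cell $b=x-e_3$, and the vertex $F_{b'}(q_2)$ of the cell $b'=x-e_2$. Since $b_1=b_2$, the function $A_bf_2$ is a multiple of $f_2$ and has zero flux at $q_3$. Since $b'_1>b'_2$, Lemma \ref{cone} shows that $A_{b'}f_2$ has non-zero flux at $q_2$. By \eqref{perron},
$$|A_3^NA_bf_2|\,\big/\,|A_2^NA_{b'}f_2|\longrightarrow0.$$
The two cells involved have the same level and both contain $x$, so they are neighbors. This contradicts $f_2\in\Omega_C$.
\end{proof}

\section{Undecidability}
An instance of the \emph{infinite Post correspondence problem} is a list of pairs of non-empty words $(\alpha^{(b)},\beta^{(b)})$, $1\leq b\leq N$, in the digits $1,2$. A solution is an infinite sequence $b_1,b_2,\dots$ with
$$\alpha^{(b_1)}\alpha^{(b_2)}\cdots=\beta^{(b_1)}\beta^{(b_2)}\cdots.$$
It is undecidable whether a solution exists \cite{Ruo}; see also \cite{Fin}. We encode the words by decimal expansions, as is done for probabilistic automata in \cite{BMT,BC}. Define contractions of the unit square by
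$$T_b(x,y)=\big(0.\alpha^{(b)}+10^{-|\alpha^{(b)}|}x,\ \ 0.\beta^{(b)}+10^{-|\beta^{(b)}|}y\big).$$
Let $Z$ be the closure of the orbit of $z_*=(1/3,4/9)=(0.33\ldots,0.44\ldots)$ under these maps, including $z_*$ itself. No point of the orbit is on the diagonal. The other points of $Z$ belong to the attractor, which consists of the pairs of decimal expansions given by infinite sequences. So \emph{$Z$ meets the diagonal if and only if the instance has a solution}. Our task is to realize the maps $T_b$ by harmonic extension matrices.

\begin{proof}[Proof of Theorem \ref{undec}]
We construct from the instance a fractal which attains if and only if $Z$ misses the diagonal.

\emph{The boundary network.} Let $\mathcal N$ be the complete graph on $p_1,\dots,p_4$, with conductance $2$ on the edges $p_1p_3$ and $p_2p_4$ and conductance $1$ on the others. Put $q_3=p_3$ and $q_4=p_4$, and join new vertices $q_1,q_2$ to $p_1,p_2$ respectively by unit resistors. Let $D$ be the trace of this network on $V_0=\{q_1,\dots,q_4\}$. Write $U(h)=(h(p_i))_{i=1}^4$ for the potentials determined by the boundary values $h$. The map $U$ is rational, invertible and preserves constants. The function
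$$g_*=\tfrac15(29,-29,1,-1),\qquad U(g_*)=\tfrac15(5,-5,1,-1),$$
has fluxes $\frac{24}5(1,-1,0,0)$. In particular the resistance between $q_1$ and $q_2$ is $R_*=29/12$.

Complete $g_*$ to a basis of $\Hh$ by small rational vectors $g',g''$, and put
$$\iota(x,y)=g_*+(x-\tfrac13)g'+(y-\tfrac49)g''.$$
We take $g',g''$ so small that every $g\in\iota([0,1]^2)$ shares the following properties of $g_*$:
\begin{itemize}
\item[$(*)$] $g$ has four distinct values on $V_0$, its fluxes at $q_1$ and $q_2$ are non-zero, and the entries of $U(g)$ differ from each other and from their mean.
\end{itemize}
The affine plane $\iota(\mathbb R^2)$ does not contain $0$, so there are rational linear maps $B_0,\dots,B_N$ of $\Hh$ with
$$B_0\iota(x,y)=(x-y)g_*,\qquad B_b\iota(z)=\iota(T_bz)\quad(1\leq b\leq N).$$

\emph{The cells.} A \emph{wire} is a cell $a$ which is attached to the rest of the network only at $F_a(q_1)$ and $F_a(q_2)$, its other two vertices being new points. It acts as a resistor of resistance $r_aR_*$, and $A_ah$ is always a multiple of $g_*$. This multiple is non-zero exactly when the wire carries current. Any resistor of positive rational resistance can be replaced by a series of wires with rational weights less than $1$, and we do this for every resistor below. For the two unit resistors we use single wires, labeled $1$ and $2$, with weights $12/29$ and
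$$F_1(q_1)=q_1,\quad F_1(q_2)=p_1,\qquad F_2(q_2)=q_2,\quad F_2(q_1)=p_2.$$

For each $B=B_b$, $0\leq b\leq N$, we add a cell of weight $1/2$ with four new vertices $t_1,\dots,t_4$, which we call a \emph{gate}. Choose a rational $4\times4$ matrix $Q$ with $Q\one=0$ and $QU(h)=Bh$ modulo constants. Let $L$ be the positive semidefinite Laplacian matrix of $D$, and let $\Pi$ be the matrix with all entries $1/4$. For a small rational $\gamma>0$, the matrix
$$G=\gamma(\Pi+\gamma^2Q)+2\gamma^2LQ$$
has positive entries and row sums $\gamma$. Join $t_j$ to $p_i$ by a resistor of conductance $G_{ji}$. If the points $p_i$ have potentials $U$, then the potentials at the gate are
\begin{equation}\label{gate}
t=(\Pi+\gamma^2Q)U.
\end{equation}
Indeed, this vector satisfies Kirchhoff's equations $GU-\gamma t=2Lt$.

The gates and their resistors have a trace on $\{p_1,\dots,p_4\}$ whose conductances are $O(\gamma)$. For small $\gamma$ we can therefore join each pair $p_i,p_j$ by one more resistor, of positive rational conductance, so that the total trace is exactly $\mathcal N$. The whole network then has trace $D$ on $V_0$, and by \eqref{gate} the extension matrix of the $b$-th gate is $\gamma^2B_b$. By $(*)$ and \eqref{gate}, we can also take $\gamma$ so small that every wire carries current for all $g\in\iota([0,1]^2)$. A suitable $\gamma$ can be found effectively, since it is enough to check finitely many strict inequalities at the corners of the square.

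These data define a self-similar set $K$ in the usual way. We iterate the substitution and complete the union of the resulting compatible networks in the resistance metric. All weights are less than $1$, so the completion is compact, the $F_a$ extend to injective contractions, and the cells meet only in the prescribed vertices. The points $q_1$ and $q_2$ have the unique addresses $1^\infty$ and $2^\infty$. Each address of $q_3$ or $q_4$ is $e1^\infty$ or $e2^\infty$ for a wire $e$. Every vertex of a gate lies in other cells as well. So $K$ is p.c.f.\ with boundary $V_0$, and the harmonic structure is regular.

\emph{Suppose that $Z$ meets the diagonal.} If some $\Omega_C$ were non-empty, applying $A_1$ would give $g_*\in\Omega_C$. Applying the gates and taking the closure would give $\iota(Z)\subset\Omega_C$. But $B_0$ annihilates an element of $\iota(Z)$, contradicting invariance. By Theorem \ref{dich}, $K$ does not attain.

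\emph{Suppose that $Z$ misses the diagonal.} Then $\Omega=\iota(Z)$ is closed and invariant. By compactness,
\begin{equation}\label{onestep}
|A_ag|\asymp|g|\qquad(g\in\Omega,\ a\in S).
\end{equation}
For $g\in\Omega$ put $I(w)=|A_wg|/r_w$. We have $A_ig_*=r_ig_*$ for $i=1,2$, so $I(wi^m)=I(wi)$ for all $m\geq1$. Let $u,v$ be neighbors. If one is a prefix of the other, then $|A_ug|\asymp|A_vg|$ by \eqref{onestep}. Otherwise $u=wau'$ and $v=wa'v'$ with $a\neq a'$, where $u'$ and $v'$ are prefixes of addresses of boundary points. Each of $u',v'$ consists of at most one letter followed by a power of $1$ or of $2$. Hence $I(u)\asymp I(w)\asymp I(v)$, and again $|A_ug|\asymp|A_vg|$. Thus $\Omega\subset\Omega_C$ for some $C$. By $(*)$, no element of $\Omega$ takes the same value at two boundary points. Proposition \ref{suff} now shows that $K$ attains.
\end{proof}

\begin{remark}
The same construction shows that it is undecidable which case of Theorem \ref{dich} holds. We do not know whether attainment is decidable for all p.c.f.\ fractals with three boundary points, or for all nested fractals. The assumption on the sides of a planar gasket is used in Lemma \ref{rolle}, and we do not know whether Theorem \ref{planar} holds without it.
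\end{remark}

\end{document}
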